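\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Dmax}{D^{\max}}
\newcommand{\Dav}{D^{\mathrm{av}}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Bootstrap Random Walks in Growing Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Start from a simple symmetric random walk and replace its increments by their partial products, $K$ times in succession. Collevecchio, Hamza and Shi proved that, for fixed $K$, the resulting $K+1$ walks converge to independent Brownian motions. We let $K$ grow with the number of steps $n$. We show that the walks can be approximated by independent Brownian motions to within $o(\sqrt n)$, uniformly in time and over all the walks, if and only if $K=o(n/\log n)$. When the error is averaged over the walks, the exact condition is $K=o(n)$. For all $K\leq n$ we also construct a coupling with error $O(\sqrt K(\log n)^{9/2})$, which is optimal up to the power of the logarithm. The couplings extend to every compact metrisable group, and thereby to every bounded centred increment law.
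\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\xi_1,\xi_2,\ldots$ be independent random signs, equally likely to be $+1$ or $-1$. Put $\eta_{0,n}=\xi_n$ and, for $k\geq0$,
$$\eta_{k+1,n}=\prod_{j=1}^n\eta_{k,j},\qquad Y_{k,n}=\sum_{j=1}^n\eta_{k,j}.$$
Each $(Y_{k,n})_{n\geq0}$ is a simple symmetric random walk, and any one of them determines all the others. These are the bootstrap random walks of Collevecchio, Hamza and Shi \cite{CHS}. The main theorem of \cite{CHS} says that, for fixed $K$, the process
$$W_n=(Y_{0,n},\ldots,Y_{K,n})$$
converges under diffusive scaling to a standard Brownian motion in $\R^{K+1}$. It is proved there for increments in any group of prime order.

Up to time $n$ the walks are all made from the same $n$ signs, so only a limited number of them can behave independently. In this paper we find that number. The invariance principle holds simultaneously for all $K+1$ walks exactly when $K=o(n/\log n)$. We also determine the error of the best coupling, up to logarithmic factors, for every $K\leq n$. Our constructions need neither primality, commutativity nor finiteness of the group.

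The theorem of \cite{CHS} has been extended to biased signs by Collevecchio, Hamza and Liu \cite{CHL}, to arbitrary non-anticipative recycling rules for a pair of walks by Collevecchio, Hamza, Shi and Williams \cite{CHSW}, and to random rules by Hamza and Tournier \cite{HT}. The dimension is fixed in all of these limit theorems. The array $\eta_{k,n}$ obeys the local rule of Ledrappier's three-dot system, for which Cohen and Conze \cite{CC} proved a central limit theorem for ergodic sums. We know of no earlier joint approximation of a growing number of its rows.

We borrow several ideas. Martingale embeddings were used for central limit theorems in high dimension by Eldan, Mikulincer and Zhai \cite{EMZ}, and Mies and Steland \cite{MS} passed from such couplings of sums to couplings of paths by blocking. Stopping a martingale and completing its quadratic variation with Gaussian noise is a classical device (see for example \cite{Bolthausen}). To reach the exact threshold we let the coupling of each block favour the walks whose accumulated error is largest. This is done with a barrier potential, as in the on-line balancing strategy of Bansal and Spencer \cite{BS}; a softened barrier also appears in \cite{AT}. Our rate comes from a dyadic scheme in the spirit of Koml\'os, Major and Tusn\'ady \cite{KMT}, with linear corrections in place of quantile transforms.

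Section \ref{simple} states the results for the simple walk. Section \ref{setup} describes the general model and embeds it in a continuous martingale. The thresholds are established in Section \ref{clt} and the rate in Section \ref{strong}. Two matrix arguments are postponed to Section \ref{proofs}.

\section{Simple bootstrap walks in growing dimension}\label{simple}

By a \emph{coupling} we mean a realisation, on one probability space, of $W$ and of a standard Brownian motion $B=(B_0,\ldots,B_K)$ in $\R^{K+1}$. Its errors up to time $n$ are
$$D_k=\sup_{0\leq t\leq n}|Y_{k,\lfloor t\rfloor}-B_k(t)|,\qquad
\Dmax=\max_{0\leq k\leq K}D_k,\qquad \Dav=\frac1{K+1}\sum_{k=0}^KD_k.$$
For fixed $K$, Skorokhod's representation theorem shows that the functional central limit theorem of \cite{CHS} is equivalent to the existence of couplings, one for each $n$, with $\Dmax/\sqrt n\to0$ in probability. This form of the statement remains meaningful when $K$ depends on $n$.

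\begin{theorem}\label{simplethr}
Let $K=K(n)$ be positive integers.
\begin{enumerate}
\item Couplings with $\Dmax/\sqrt n\to0$ in probability exist if and only if $K=o(n/\log n)$.
\item Couplings with $\Dav/\sqrt n\to0$ in probability exist if and only if $K=o(n)$.
\end{enumerate}
\end{theorem}

The two thresholds have different causes. The second comes from counting: $W_n$ takes at most $2^n$ values. The first comes from arithmetic. If $m$ is a power of $2$, the walks with indices $k$ and $k+m$ agree up to time $m$. For $m$ of order $K$, some such pair climbs together higher than any of the corresponding pairs of Brownian motions, by an amount of order $\sqrt{K\log K}$. The next theorem shows that this accounts for the whole error, up to logarithmic factors.

\begin{theorem}\label{simplerate}
There are positive constants $c$ and $C$ with the following properties. For all $n\geq3$ and $1\leq K\leq n$, some coupling satisfies
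$$\PP\big(\Dmax>C\sqrt K(\log n)^{9/2}\big)\leq C/n.$$
As $K\to\infty$, uniformly over $n\geq K$ and over all couplings,
$$\PP\big(\Dmax\geq c\sqrt{K\log K}\big)\to1.$$
\end{theorem}

These statements are special cases of Theorems \ref{main}, \ref{average} and \ref{rate} and Proposition \ref{lower}.

\section{The model setup}\label{setup}

Let $(\cU,\otimes)$ be a compact metrisable group with Haar probability measure $\mu$, and let $f:\cU\to\R$ be a bounded Borel function with
$$\int f\,d\mu=0,\qquad\int f^2\,d\mu=1.$$
Let $\xi_1,\xi_2,\ldots$ be independent with law $\mu$. As in \cite{CHS}, write $\Delta$ for the operator that sends $(x_n)_n$ to $(x_1\otimes\cdots\otimes x_n)_n$, and set
$$\eta_{k,\bullet}=\Delta^k(\xi_\bullet),\qquad Y_{k,n}=\sum_{j=1}^nf(\eta_{k,j}).$$
We define $W$, $\Dmax$ and $\Dav$ as before and put $d=K+1$. Taking $\eta_{k,0}$ to be the unit element, we have
\begin{equation}\label{back}
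\eta_{k-1,j}=\eta_{k,j-1}^{-1}\otimes\eta_{k,j}.
\end{equation}
Both $\Delta$ and $\Delta^{-1}$ translate the $j$th term of a sequence by a function of the earlier terms. Hence both preserve the law of $\xi_\bullet$, and all the walks $Y_{k,\bullet}$ have the same law.

\begin{remark}
The model of \cite{CHS} is the case where $\cU\subset\R$ has prime order and $f(x)=x/\sigma$. Every bounded increment law with mean $0$ and variance $1$ is obtained by taking $\cU=\R/\mathbb{Z}$ and letting $f$ be the quantile function.
\end{remark}

Our lower bound uses the following condition. It holds throughout the setting of \cite{CHS}, with $\pi$ the identity.
\begin{itemize}
\item[(P)] There is a continuous homomorphism $\pi$ from $\cU$ onto a finite Abelian $p$-group $\cV$, for some prime $p$, such that $f$ has non-zero mean on some fibre of $\pi$.
\end{itemize}

The letter $C$ denotes constants that depend only on $u=\sup|f|\geq1$ and may change from line to line. For a matrix $A$, $\|A\|$ is the operator norm and $\|A\|_r$ is the $\ell^r$ norm of the singular values. If $X(t)$ is either $Y_{k,\lfloor t\rfloor}$ or $B_k(t)$, the exponential maximal inequality gives, for integers $s\geq0$ and $L\geq1$,
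\begin{equation}\label{osc}
\PP\Big(\sup_{0\leq t\leq L}|X(s+t)-X(s)|>x\sqrt L\Big)\leq2e^{-x^2/(2u^2)}.
\end{equation}

It is convenient to generate the array from row $d$. Let $\beta$ be a real Brownian motion with filtration $(\cF_t)$, and put
$$\omega_j=(\beta_{j-1+t}-\beta_{j-1})_{0\leq t\leq1},\qquad\cG_i=\sigma(\omega_i,\omega_{i+1},\ldots).$$
Choose a Borel map $\chi:\R\to\cU$ that sends the standard Gaussian law to $\mu$. Set $\zeta_j=\chi(\omega_j(1))$ and $\xi_\bullet=\Delta^{-d}(\zeta_\bullet)$, so that $\eta_{d,j}=\zeta_j$.

By \eqref{back}, for $0\leq k\leq K$ the element $\eta_{k,j}$ is a translate of $\zeta_j$ by a function of $\zeta_1,\ldots,\zeta_{j-1}$. Thus $f(\eta_{k,j})=F_{k,j}(\omega_j(1))$, where the function $F_{k,j}$ is determined by $\zeta_1,\ldots,\zeta_{j-1}$, is bounded by $u$, and has Gaussian mean zero. With $p_t$ the heat kernel, It\^o's formula gives
\begin{equation}\label{h}
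f(\eta_{k,j})=\int_0^1h_{k,j}(t)\,d\omega_j(t),\qquad h_{k,j}(t)=(F_{k,j}*p_{1-t}')(\omega_j(t)).
\end{equation}
Put $h_k(j-1+t)=h_{k,j}(t)$ for $0\leq t<1$, and $M_k(t)=\int_0^th_k\,d\beta$. Then $M=(M_0,\ldots,M_K)$ is a continuous martingale, and $M(j)=W_j$ at integer times.

The variable $\tau_{k,j}=\int_0^1h_{k,j}^2\,dt$ is the quadratic variation of a martingale that stays in $[-u,u]$. By a time change, it is dominated by the exit time of a Brownian motion from that interval. Therefore
\begin{equation}\label{tau}
\E[\tau_{k,j}\mid\cF_{j-1}]=1,\qquad\E[\tau_{k,j}^r]\leq(Cr)^r\quad(r\geq1).
\end{equation}

The array has a second martingale structure, along its anti-diagonals.

\begin{lemma}\label{anti}
Let $0\leq k\leq K$, $j>d$ and $i=j-d+k$. Then $h_{k,j}$ is $\cG_i$-measurable and $\E[h_{k,j}\mid\cG_{i+1}]=0$.
\end{lemma}
\begin{proof}
By \eqref{back}, $\eta_{k,j}=g_{d-k}(\zeta_i,\ldots,\zeta_j)$, where $g_0(z)=z$ and
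$$g_r(z_0,\ldots,z_r)=g_{r-1}(z_0,\ldots,z_{r-1})^{-1}\otimes g_{r-1}(z_1,\ldots,z_r).$$
This gives the measurability. Inversion and translations preserve $\mu$, so by induction $z_0\mapsto g_r(z_0,\ldots,z_r)$ preserves $\mu$. Since $i<j$, it follows that for every $y$ the average of $F_{k,j}(y)$ over $\zeta_i$ is zero. Now apply Fubini's theorem in \eqref{h}.
\end{proof}

From this lemma we deduce in Section \ref{proofs} that the matrix quadratic variation of $M$ is close to that of a Brownian motion.

\begin{proposition}\label{qv}
For integers $s\geq d$ and $\ell\geq1$, let $A=\langle M\rangle_{s+\ell}-\langle M\rangle_s-\ell\,\Id$. Then
\begin{enumerate}
\item $A$ is independent of $\cF_{s-d}$;
\item $\E[A_{kl}^2]\leq C\ell$ for all $k$ and $l$;
\item $\PP\big(\|A\|>Cr^2\sqrt{d(\ell+d)}\big)\leq de^{-r}$ for all $r\geq2$.
\end{enumerate}
\end{proposition}

\section{A functional central limit theorem in the optimal range}\label{clt}

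\begin{theorem}\label{main}
If $K=o(n/\log n)$, there are couplings with $\Dmax/\sqrt n\to0$ in probability. More precisely, let $n\geq3$, $K\geq1$ and $\rho=(K+1)\log n/n$. Then some coupling satisfies
\begin{equation}\label{quant}
\PP\big(\Dmax>C\rho^{1/10}\sqrt n\big)\leq C\rho^{1/10}.
\end{equation}
Conversely, under {\rm(P)}, couplings with $\Dmax/\sqrt n\to0$ in probability exist only if $K=o(n/\log n)$.
\end{theorem}

The proof of \eqref{quant} uses three lemmas. The first couples a martingale with a Gaussian vector. Its constant depends neither on the dimension nor on the target covariance, which will allow us to weight the coordinates as unevenly as we wish.

\begin{lemma}\label{trace}
Let $(N_t)_{0\leq t\leq1}$ be a continuous square-integrable martingale in $\R^d$ for a filtration $(\mathcal{A}_t)$, with $N_0=0$. Let $\Sigma$ be a bounded, $\mathcal{A}_0$-measurable, positive semidefinite matrix, and let $\gamma$ be a standard Gaussian vector independent of $\mathcal{A}_1$. There is an $\mathcal{A}_1\vee\sigma(\gamma)$-measurable vector $G$, with conditional law $\mathcal{N}(0,\Sigma)$ given $\mathcal{A}_0$, such that
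$$\E\big[|N_1-G|^2\mid\mathcal{A}_0\big]\leq\E\big[\|\langle N\rangle_1-\Sigma\|_1\mid\mathcal{A}_0\big].$$
\end{lemma}
\begin{proof}
We define $X_t=\int_0^tP_s\,dN_s$ in such a way that $R_t=\Sigma-\langle X\rangle_t$ is positive semidefinite and $P_t$ is the orthogonal projection onto the range of $R_t$. To do so, start with the projection onto the range of $\Sigma$ and keep it until the rank of $R_t$ first drops. At that time $R_t$ is still positive semidefinite, by continuity. Switch to the projection onto its range and repeat. There are at most $d$ switches, and the ranges decrease.

Put $G=X_1+R_1^{1/2}\gamma$. Integrating first over $\gamma$, we get for $\theta\in\R^d$
$$\E[e^{\theta\cdot G}\mid\mathcal{A}_0]
=e^{\theta^\top\Sigma\theta/2}\,\E\big[e^{\theta\cdot X_1-\theta^\top\langle X\rangle_1\theta/2}\mid\mathcal{A}_0\big]=e^{\theta^\top\Sigma\theta/2},$$
because $\langle X\rangle$ is bounded. So $G$ has the required law.

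Since the $P_t$ are orthogonal projections,
$$\tr\langle N-X\rangle_1=\tr\langle N\rangle_1-\tr\langle X\rangle_1=\tr(\langle N\rangle_1-\Sigma)+\tr R_1.$$
Since $P_1P_t=P_1$ for all $t$, we also have $R_1=P_1R_1P_1=P_1(\Sigma-\langle N\rangle_1)P_1$. Hence
$$\tr\langle N-X\rangle_1+\tr R_1=\tr\big((\Id-2P_1)(\langle N\rangle_1-\Sigma)\big)\leq\|\langle N\rangle_1-\Sigma\|_1.$$
The conditional mean of the left-hand side is that of $|N_1-G|^2$.
\end{proof}

We next cut time into blocks. Fix an integer $L$ with $d\leq L\leq n$, and put
$$\delta=d/L,\qquad T=\lceil n/L\rceil,\qquad Z_i=(W_{iL}-W_{(i-1)L})/\sqrt L.$$
Let $\gamma_1,\gamma_2,\ldots$ be independent standard Gaussian vectors in $\R^d$, independent of $\beta$, and let $\cH_i=\cF_{iL}\vee\sigma(\gamma_1,\ldots,\gamma_i)$.

\begin{lemma}\label{block}
Let $i\geq2$ and let $w_0,\ldots,w_K\geq1$ be bounded and $\cH_{i-2}$-measurable. There is an $\cH_i$-measurable standard Gaussian vector $G_i$, independent of $\cH_{i-1}$, such that $\varepsilon_i=Z_i-G_i$ satisfies
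$$\frac1d\sum_kw_k\,\E[\varepsilon_{i,k}^2\mid\cH_{i-2}]\leq C\sqrt\delta\,\Big(\frac1d\sum_kw_k^{2/3}\Big)^{3/2}.$$
\end{lemma}
\begin{proof}
Let $w=\operatorname{diag}(w_k)$ and $s=(i-1)L$. Apply Lemma \ref{trace} with
$$N_t=w^{1/2}\big(M(s+tL)-M(s)\big)/\sqrt L,\qquad\mathcal{A}_t=\cF_{s+tL}\vee\cH_{i-1},$$
$\Sigma=w$ and $\gamma=\gamma_i$, and put $G_i=w^{-1/2}G$. Here $\langle N\rangle_1-\Sigma=w^{1/2}Aw^{1/2}/L$, where $A$ is as in Proposition \ref{qv} with $\ell=L$. H\"older's inequality for singular values gives
$$\|w^{1/2}Aw^{1/2}\|_1\leq\|w^{1/6}\|_4^2\,\|w^{1/3}Aw^{1/3}\|_2
=\Big(\sum_kw_k^{2/3}\Big)^{1/2}\Big(\sum_{k,l}w_k^{2/3}w_l^{2/3}A_{kl}^2\Big)^{1/2}.$$
As $L\geq d$, the matrix $A$ is independent of $\cH_{i-2}$. By Proposition \ref{qv}(2), the conditional mean of the right-hand side is at most $C\sqrt L(\sum_kw_k^{2/3})^{3/2}$. Divide by $dL$.
\end{proof}

Set $G_1=\gamma_1$ and $\varepsilon_1=Z_1-G_1$. However the weights are chosen at the successive steps, $G_1,\ldots,G_T$ are independent standard Gaussian vectors. We obtain a coupling by setting $B(iL)=\sqrt L(G_1+\cdots+G_i)$ and interpolating with independent Brownian bridges. It satisfies
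\begin{equation}\label{grid}
W_{iL}-B(iL)=\sqrt L(\varepsilon_1+\cdots+\varepsilon_i).
\end{equation}
Given $\cH_{i-1}$, each coordinate of $Z_i$ is a normalised sum of independent centred variables bounded by $u$, and each coordinate of $G_i$ is standard Gaussian. So, for some $c_0>0$ that depends only on $u$,
\begin{equation}\label{subg}
\E[\varepsilon_{i,k}\mid\cH_{i-1}]=0,\qquad\E\big[e^{c_0\varepsilon_{i,k}^2}\mid\cH_{i-1}\big]\leq C.
\end{equation}

The weights will come from the following potential. It is a barrier at $\pm b$, softened enough to tolerate jumps with Gaussian tails.

\begin{lemma}\label{potential}
For all $b,c>0$ there is a smooth function $\varphi:\R\to[1,\infty)$ with $\varphi(0)=1$ such that, for all $x$ and $y$,
$$\varphi(x)\geq e^{c(|x|-b)_+^2},\qquad\varphi''(x+y)\leq288\,b^{-2}\varphi(x)^{11/8}e^{14cy^2}.$$
\end{lemma}
\begin{proof}
Let $V(z)=-8\log(1-z^2/b^2)$ for $|z|<b$. This function is convex, and a direct computation gives $V''+(V')^2\leq288\,b^{-2}e^{V/4}$. Put $\varphi=e^\psi$, where
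$$\psi(x)=\min_{|z|<b}\big\{V(z)+c(x-z)^2\big\}.$$
The value at $0$ and the lower bound are immediate. The minimiser $z=z(x)$ solves $x=z+V'(z)/(2c)$, so it is smooth, with $0<z'\leq1$. Thus $\psi'(x)=V'(z)$, $\psi''(x)\leq V''(z)$ and $V(z)\leq\psi(x)$. It follows that $\varphi''\leq288\,b^{-2}\varphi^{5/4}$. Finally, using $z(x)$ as a candidate in the minimum at $x+y$ gives $\psi(x+y)\leq\frac{11}{10}\psi(x)+11cy^2$.
\end{proof}

The converse part of Theorem \ref{main} rests on the following bound. We prove it after \eqref{quant}, on which it depends.

\begin{proposition}\label{lower}
Under {\rm(P)} there is $c>0$, depending on $\cU$ and $f$, such that $\PP(\Dmax\geq c\sqrt{K\log K})\to1$ as $K\to\infty$, uniformly over $n\geq K$ and over all couplings.
\end{proposition}

\begin{proof}[Proof of \eqref{quant}]
We may assume $\rho\leq1$. Take $L=\lceil d\rho^{-4/5}\rceil$. Then
\begin{equation}\label{param}
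d\leq L\leq n,\qquad\delta\leq\rho^{4/5},\qquad L\log n\leq2\rho^{1/5}n,\qquad LT\leq2n.
\end{equation}
Let $\varphi$ be given by Lemma \ref{potential} with $b=\delta^{1/8}\sqrt T$ and $c=c_0/60$.

The weights must be known two blocks ahead, so we accumulate the errors of the odd and even blocks separately. Put $x_0=x_1=0$ and $x_i=x_{i-2}+\varepsilon_i$ for $i\geq2$. In block $i$ use the weights
$$w_k=\min\{\varphi(x_{i-2,k}),2d\}^{3/2}.$$
Let $\Phi_i=d^{-1}\sum_k\varphi(x_{i,k})$. We claim that
\begin{equation}\label{drift}
\E[\Phi_i-\Phi_{i-2}\mid\cH_{i-2}]\leq Cb^{-2}\delta^{3/8}\quad\mbox{on }\{\Phi_{i-2}\leq2\}.
\end{equation}
Fix $k$ and write $x=x_{i-2,k}$, $\varepsilon=\varepsilon_{i,k}$ and $\theta=e^{14c\varepsilon^2}$. By Taylor's formula,
$$\varphi(x+\varepsilon)-\varphi(x)\leq\varphi'(x)\varepsilon+144\,b^{-2}\varphi(x)^{11/8}\varepsilon^2\theta.$$
We have $\theta\leq z+\theta^4/z^3$ for every $z>0$. The choice $z=(\varphi(x)/\delta)^{1/8}$ gives
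$$\varphi(x)^{11/8}\varepsilon^2\theta\leq\delta^{-1/8}\varphi(x)^{3/2}\varepsilon^2+\delta^{3/8}\varphi(x)\,\varepsilon^2\theta^4.$$
By \eqref{subg}, the conditional mean of $\varepsilon$ is zero and that of $\varepsilon^2\theta^4$ is at most $C$. On $\{\Phi_{i-2}\leq2\}$ we have $w_k=\varphi(x)^{3/2}$. Averaging over $k$ and using Lemma \ref{block}, we bound the left-hand side of \eqref{drift} by
$$Cb^{-2}\big(\delta^{-1/8}\delta^{1/2}\Phi_{i-2}^{3/2}+\delta^{3/8}\Phi_{i-2}\big),$$
which proves the claim.

Along the indices of one parity, stop $\Phi$ when it first exceeds $2$. The process $\Phi-1$ is non-negative and starts at $0$. By \eqref{drift}, its stopped terminal value has mean at most $CTb^{-2}\delta^{3/8}=C\delta^{1/8}$. So, outside an event of probability $C\delta^{1/8}$, we have $\Phi_i\leq2$ for all $i\leq T$. Then $\varphi(x_{i,k})\leq2d$, and hence
$$|x_{i,k}|\leq b+\sqrt{c^{-1}\log(2d)}\quad\mbox{for all }i\leq T\mbox{ and all }k.$$
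Now $\varepsilon_1+\cdots+\varepsilon_i=\varepsilon_1+x_{i-1}+x_i$. By \eqref{osc}, outside an event of probability $1/n$, every coordinate of $W$ and of $B$ oscillates by at most $C\sqrt{L\log n}$ in every block. This also bounds the coordinates of $\sqrt L\varepsilon_1$. In view of \eqref{grid},
$$\PP\big(\Dmax>2b\sqrt L+C\sqrt{L\log n}\big)\leq C\delta^{1/8}+1/n,$$
and \eqref{quant} follows from \eqref{param}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
Write $\cV$ additively and let $p^a$ be its exponent. Let $\bar f(v)$ be the mean of $f$ on $\pi^{-1}(v)$, and let $\bar\sigma^2>0$ be the variance of $\bar f$. The array $\pi(\eta_{k,j})$ is a bootstrap array on $\cV$. Its walks are $\bar Y_{k,m}=\sum_{j\leq m}\bar f(\pi(\eta_{k,j}))$.

The operator $\Delta^{-1}$ multiplies the generating series of a sequence in $\cV$ by $1-x$. If $m$ is a power of $p$, then $(1-x)^m\equiv1-x^m$ modulo $p$. Raising this $a-1$ times to the power $p$ gives, with $P=p^{a-1}m$,
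$$(1-x)^P\equiv(1-x^m)^{p^{a-1}}\pmod{p^a}.$$
So $\Delta^P$ fixes the first $m$ terms of every sequence in $\cV$ (for groups of prime order this is in \cite{CHS}), and $\bar Y_{k+P,m}=\bar Y_{k,m}$.

Put $q=\lceil4/\bar\sigma^2\rceil$, and let $m$ be the largest power of $p$ for which $qP\leq K$. Then $m$ is of order $K$ and $m\leq n$. For large $K$ the indices $k+iP$, with $0\leq k\leq\sqrt m$ and $0\leq i<q$, are distinct and at most $K$.

The maximum of $N$ independent standard Gaussian variables is $(1+o_\PP(1))\sqrt{2\log N}$. Apply \eqref{quant} to $(\cV,\bar f/\bar\sigma)$, with $m$ steps and $\lfloor\sqrt m\rfloor$ iterates. If $k^*$ is the first index $k\leq\sqrt m$ that maximises $\bar Y_{k,m}$, we obtain
$$\bar Y_{k^*,m}=(\bar\sigma+o_\PP(1))\sqrt{m\log m}.$$
The $\sigma$-field $\mathcal{A}$ of the projected array is generated by any one of its rows, and each row $\eta_{k,\bullet}$ has independent entries. Hence $\E[(Y_{k,m}-\bar Y_{k,m})^2\mid\mathcal{A}]\leq m$ for every $k$. As $k^*$ is $\mathcal{A}$-measurable,
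$$\frac1q\sum_{i<q}Y_{k^*+iP,m}=(\bar\sigma+o_\PP(1))\sqrt{m\log m}.$$
On the other hand, the averages $q^{-1}\sum_{i<q}B_{k+iP}(m)$, $k\leq\sqrt m$, are independent centred Gaussian variables of variance $m/q$. Their maximum is at most $(\bar\sigma/2+o_\PP(1))\sqrt{m\log m}$. Therefore
$$\Dmax\geq(\bar\sigma/2-o_\PP(1))\sqrt{m\log m}.$$
Each estimate involves only the law of $W_m$ or that of $B(m)$, so the conclusion is uniform over $n$ and over couplings.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
The first assertion follows from \eqref{quant}. Suppose that (P) holds and that $K\geq c'n/\log n$ along a subsequence, for some $c'>0$. With $K'=\min(K,n)$, the ratio $K'\log K'/n$ is bounded away from zero along that subsequence. Proposition \ref{lower}, applied to the walks of index at most $K'$, shows that $\Dmax/\sqrt n$ cannot tend to $0$ in probability.
\end{proof}

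Equal weights are enough to settle the averaged problem.

\begin{theorem}\label{average}
If $K=o(n)$, there are couplings with $\E[\Dav]=o(\sqrt n)$. Conversely, if $\cU$ is finite, couplings with $\Dav/\sqrt n\to0$ in probability exist only if $K=o(n)$.
\end{theorem}
\begin{proof}
Use Lemma \ref{block} with $w_k=1$ and $L=\lceil\sqrt{dn}\,\rceil$, so that $\delta\to0$ and $T\to\infty$. By \eqref{subg} and Doob's inequality,
$$\frac1d\sum_k\E\Big[\max_{i\leq T}(\varepsilon_{1,k}+\cdots+\varepsilon_{i,k})^2\Big]\leq C(1+T\sqrt\delta).$$
Together with \eqref{osc} and \eqref{grid}, this gives
$$\E[\Dav]\leq C\delta^{1/4}\sqrt n+C\sqrt{L\log(2T)}=o(\sqrt n).$$

For the converse, note that $W_n$ takes at most $|\cU|^n$ values. If $\Dav\leq\epsilon\sqrt n$, then $B(n)/\sqrt n$ lies in one of at most $|\cU|^n$ fixed $\ell^1$ balls of radius $\epsilon d$. Each has volume $(2\epsilon d)^d/d!\leq(2e\epsilon)^d$, and the standard Gaussian density is at most $1$. Thus
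$$\PP(\Dav\leq\epsilon\sqrt n)\leq|\cU|^n(2e\epsilon)^d.$$
Along a subsequence on which $d/n$ is bounded away from zero, this tends to $0$ for small enough $\epsilon$.
\end{proof}

\section{A strong approximation}\label{strong}

\begin{theorem}\label{rate}
For all $n\geq3$ and $1\leq K\leq n$, some coupling satisfies
$$\PP\big(\Dmax>C\sqrt K(\log n)^{9/2}\big)\leq C/n.$$
\end{theorem}

In Section \ref{clt} the errors of successive blocks accumulate. To prevent this we let later increments correct earlier errors. The outcome is the following general statement, proved in Section \ref{proofs}. A \emph{dyadic interval} is an interval $(i2^r,(i+1)2^r]$ with integers $i,r\geq0$.

\begin{proposition}\label{dyadic}
Let $T=2^R$ with $R\geq0$ an integer, and let $(N_t)_{0\leq t\leq T}$ be a continuous martingale in $\R^d$ with $N_0=0$. Suppose that, almost surely, for every dyadic interval $(s,s+m]\subset(0,T]$,
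\begin{equation}\label{hyp}
\|\langle N\rangle_{s+m}-\langle N\rangle_s-m\,\Id\|\leq\tfrac12\sqrt m.
\end{equation}
Then, on an extension of the probability space, there are independent standard Gaussian vectors $g_1,\ldots,g_T$ such that, for all integers $1\leq i\leq T$, all unit vectors $\theta$ and all $x>0$,
$$\PP\big(|\theta\cdot(N_i-g_1-\cdots-g_i)|>C(1+R)^2x\big)\leq2e^{-x^2/2}.$$
The constant $C$ is absolute; in particular it does not depend on $d$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{rate}]
Let $L=\lceil C_1d(\log n)^4\rceil$, where $C_1\geq1$ is chosen below. If $L>n$, any coupling will do, by \eqref{osc}. Otherwise choose $T=2^R$ with $n\leq LT<2n$, and put
$$N^0_t=\big(M(d+Lt)-M(d)\big)/\sqrt L.$$
Let $\kappa$ be the first time $t$ such that, for some dyadic interval $(s,s+m]\subset(0,T]$ containing $t$,
$$\|\langle N^0\rangle_t-\langle N^0\rangle_s-(t-s)\Id\|\geq\tfrac12\sqrt m,$$
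with $\kappa=\infty$ if there is none. Let $N$ agree with $N^0$ up to time $\kappa$ and continue as an independent standard Brownian motion. Then $\langle N\rangle_t-t\,\Id$ is constant after $\kappa$, so $N$ satisfies \eqref{hyp}.

Apply Proposition \ref{qv}(3), with $r=4\log n$, to the at most $4n^2$ intervals with integer endpoints in $[d,d+2n]$. Outside an event of probability $8/n$, all of them satisfy
$$\|\langle M\rangle_{s+\ell}-\langle M\rangle_s-\ell\,\Id\|\leq C(\log n)^2\sqrt{d(\ell+d)}.$$
Since $\langle M\rangle$ is non-decreasing in the positive semidefinite order, the same holds for real $\ell$, with a larger $C$. For $\ell\leq Lm$ the right-hand side is less than $\frac12L\sqrt m$ if $C_1$ is large enough. Hence $\PP(\kappa<\infty)\leq8/n$.

Take $g_1,\ldots,g_T$ from Proposition \ref{dyadic}. Choose $B$ independently on $[0,d]$, put $B(d+iL)=B(d)+\sqrt L(g_1+\cdots+g_i)$, and interpolate with independent Brownian bridges. By Proposition \ref{dyadic}, \eqref{osc} and a union bound, outside an event of probability $C/n$,
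$$\Dmax\leq C(1+R)^2\sqrt{L\log n}\leq C\sqrt K(\log n)^{9/2}.$$
\end{proof}

\begin{remark}
Two questions are left open. Proposition \ref{lower} shows that, under {\rm(P)}, the power of $K$ in Theorem \ref{rate} is optimal, but we do not determine the best power of the logarithm. For a finite group and a function $f$ that fail {\rm(P)}, a case that does not arise in \cite{CHS}, we only place the threshold for $\Dmax$ between $n/\log n$ and $n$.
\end{remark}

\section{Matrix proofs}\label{proofs}

\subsection*{Proof of Proposition \ref{qv}}\mbox{}

\underline{(1) Independence.}

With $(\cdot,\cdot)$ the inner product of $L^2[0,1]$,
$$A_{kl}=\sum_{j=s+1}^{s+\ell}\big((h_{k,j},h_{l,j})-1_{k=l}\big).$$
By Lemma \ref{anti} this is $\cG_{s-d+1}$-measurable, and $\cG_{s-d+1}$ is independent of $\cF_{s-d}$.

\underline{(2) Second moments.}

By \eqref{tau}, each term of the sum has second moment at most $C$. If $k=l$, the terms are martingale differences for $(\cF_j)$. If $k<l$ and $i=j-d+k$, then $h_{l,j}$ is $\cG_{i+1}$-measurable. By Lemma \ref{anti}, the $j$th term is then $\cG_i$-measurable and centred given $\cG_{i+1}$. In both cases the terms are orthogonal.

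\underline{(3) The operator norm.}

Write $\tn{X}_r=(\E\|X\|_r^r)^{1/r}$. For $r\geq2$ and matrix-valued martingale differences $X_i$,
\begin{equation}\label{RX}
\tn{\textstyle\sum_iX_i}_r^2\leq(r-1)\sum_i\tn{X_i}_r^2.
\end{equation}
This inequality is due to Ricard and Xu \cite{RX}; see \cite[Section 4]{HNTW} for this form. It extends to operators from a separable Hilbert space to $\R^d$ by finite-dimensional approximation.

Let $H:L^2[s,s+\ell]\to\R^d$ be the operator whose $k$th row is $h_k$, so that $A=HH^*-\ell\,\Id$. Write $H=\sum_iH_i$, where $H_i$ retains the pieces $h_{k,j}$ with $j-d+k=i$. At most $\ell+d$ of the $H_i$ are non-zero. By Lemma \ref{anti}, they are martingale differences for $(\cG_i)$ when $i$ runs backwards.

The rows of $H_i$ have disjoint supports, all contained in $[i,i+d]$. Hence $H_iH_i^*$ is diagonal, its non-zero entries are among the $\tau_{k,j}$, and $H_iH_{i'}^*=0$ when $|i-i'|\geq d$. With $S_i=H_{i+1}+\cdots+H_{i+d}$, it follows that
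\begin{equation}\label{split}
A=\sum_{j=s+1}^{s+\ell}\operatorname{diag}(\tau_{k,j}-1)_k+X+X^*,\qquad X=\sum_iH_iS_i^*.
\end{equation}
From \eqref{tau} and then \eqref{RX},
$$\tn{H_i}_{2r}\leq Cd^{1/(2r)}\sqrt r,\qquad\tn{S_i}_{2r}\leq Cd^{1/(2r)}r\sqrt d.$$
As $S_i$ is $\cG_{i+1}$-measurable, the $H_iS_i^*$ are also backward martingale differences. H\"older's inequality and \eqref{RX} give
$$\tn{X}_r\leq Cd^{1/r}r^2\sqrt{d(\ell+d)}.$$
By \eqref{tau} and \eqref{RX}, the first sum in \eqref{split} has norm at most $Cd^{1/r}r^{3/2}\sqrt\ell$. Markov's inequality for $\|A\|_r^r$ completes the proof.\qed

\subsection*{Proof of Proposition \ref{dyadic}}\mbox{}

In this proof $(\cF_t)$ is the filtration of $N$, and all constants are absolute.

\underline{(1) Brackets.}

Attach to each dyadic interval $I$ a standard Gaussian vector $\gamma_I$, of the dimension needed below. Take these vectors independent of each other and of $\cF_T$. We work with random vectors given in the form
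$$X=\int_0^TH\,dN+\sum_I\Gamma_I\gamma_I,$$
where $H$ is a bounded predictable matrix process and the $\Gamma_I$ are bounded $\cF_T$-measurable matrices. For two such vectors put
$$[X,X']=\int_0^TH\,d\langle N\rangle\,H'^\top+\sum_I\Gamma_I\Gamma_I'^\top,\qquad
|X|_*=\operatorname*{ess\,sup}\|[X,X]\|^{1/2}.$$
Then $|\cdot|_*$ is a seminorm, and $\|[X,X']\|\leq|X|_*|X'|_*$. As in Lemma \ref{trace},
$$\E\exp\big(\theta\cdot X-\tfrac12\theta^\top[X,X]\theta\big)=1.$$
So $X$ is standard Gaussian if $[X,X]=\Id$. Moreover, $\PP(|\theta\cdot X|>x|X|_*)\leq2e^{-x^2/2}$ for unit vectors $\theta$.

We say that $X$ is \emph{carried by} $I$ if $H$ vanishes outside $I$, only subintervals of $I$ occur in the sum, and their coefficients are measurable at the right endpoint of $I$. Three facts follow from the definition.
\begin{itemize}
\item Vectors carried by disjoint intervals have zero bracket.
\item The bracket of two vectors carried by $I$ is measurable at the right endpoint of $I$.
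\item A vector carried by $I$ may be multiplied by a bounded matrix that is measurable at the left endpoint of $I$. The product is carried by $I$, and the matrix factors out of brackets.
\end{itemize}

\underline{(2) The induction.}

For each dyadic interval $I=(s,s+m]$ with $m=2^r$, we construct $g=(g_1,\ldots,g_m)\in(\R^d)^m$, carried by $I$, such that $[g,g]=\Id$ and
$$\Big|N_{s+m}-N_s-\sum_{j\leq m}g_j\Big|_*\leq\alpha_r,\qquad
\max_{i\leq m}\Big|N_{s+i}-N_s-\sum_{j\leq i}g_j\Big|_*\leq\rho_r,$$
where
$$\alpha_r=2+r/2,\qquad\rho_0=2,\qquad\rho_{r+1}=\rho_r+C\alpha_r.$$
Since $\rho_R\leq C(1+R)^2$, the case $I=(0,T]$ proves the proposition. For $r=0$, take $g=\gamma_I$; by \eqref{hyp}, the error has seminorm at most $\sqrt{5/2}<2$.

Now let $I=(s,s+m]$ and $I'=(s+m,s+2m]$ be the two halves of a dyadic interval, with vectors $g$ and $g'$. Let $J:\R^d\to(\R^d)^m$ be the isometry $Jx=(x,\ldots,x)/\sqrt m$, and put
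$$S=J^\top g,\qquad S'=J^\top g',\qquad Z=\frac{N_{s+m}-N_s}{\sqrt m},\qquad Q=Z-S.$$
With $\lambda=\alpha_r/\sqrt m\leq2$, we have $|Q|_*\leq\lambda$. By \eqref{hyp}, the matrix
$$E=[Z,Z]-\Id=[S,Q]+[Q,S]+[Q,Q]$$
satisfies $\|E\|\leq1/(2\sqrt m)\leq\min(\frac12,\lambda)$.

\underline{(3) The new total.}

The normalised sum of the $2m$ new vectors will be
$$V=(Z+aS')/\sqrt2,\qquad a=(\Id-E)^{1/2}.$$
The matrix $a$ is $\cF_{s+m}$-measurable, and $[V,V]=\Id$. Furthermore,
$$N_{s+2m}-N_s-\sqrt{2m}\,V=\big(N_{s+2m}-N_{s+m}-\sqrt m\,S'\big)+\sqrt m\,(\Id-a)S'.$$
Since $\|\Id-a\|\leq\|E\|$, this has seminorm at most $\alpha_r+\frac12=\alpha_{r+1}$.

\underline{(4) A first-order correction.}

Let $\Omega=\frac12([S,Q]-[Q,S])$, and put
$$\hat g=(g,g')+D,\qquad D=\big(-[g,Q]S',\ J(Q+\Omega S')\big).$$
Then $|D|_*\leq3\lambda$. The terms of $[\hat g,\hat g]$ that are linear in $D$ cancel. Indeed, their upper left, upper right and lower right blocks are respectively
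$$0,\qquad[g,Q]J^\top-[g,Q]J^\top=0,\qquad J(\Omega+\Omega^\top)J^\top=0.$$
Thus $[\hat g,\hat g]=\Id+[D,D]$, which is within $9\lambda^2$ of $\Id$.

Fix a deterministic orthogonal map $O$ of $(\R^d)^{2m}$ whose first $d$ coordinates are the sum of the $2m$ components divided by $\sqrt{2m}$. Write $O\hat g=(\hat V,\hat X)$. Then
$$\sqrt2\,\hat V=S-[S,Q]S'+S'+Q+\Omega S'=Z+\big(\Id-\tfrac12E+\tfrac12[Q,Q]\big)S'.$$
As $\|a-\Id+\frac12E\|\leq C\|E\|^2$, we get $|V-\hat V|_*\leq C\lambda^2$. Consequently
\begin{equation}\label{second}
\|[\hat X,V]\|\leq C\lambda^2,\qquad\|[\hat X,\hat X]-\Id\|\leq C\lambda^2.
\end{equation}

\underline{(5) The exact correction.}

Each of $\hat X$ and $V$ is the sum of a vector carried by $I$ and an $\cF_{s+m}$-measurable matrix times $g'$. Since $[g',g']=\Id$, the matrix $[\hat X,V]$ is $\cF_{s+m}$-measurable. We may therefore define
$$\tilde X=\hat X-\sqrt2\,[\hat X,V]\,a^{-1}S'.$$
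From $[S',V]=a/\sqrt2$ we get $[\tilde X,V]=0$. By \eqref{second}, $|\tilde X-\hat X|_*\leq C\lambda^2$ and $\|[\tilde X,\tilde X]-\Id\|\leq\nu$, where $\nu=C\lambda^2$ is deterministic. Put
$$X=\frac{\tilde X}{\sqrt{1+\nu}}+\Big(\Id-\frac{[\tilde X,\tilde X]}{1+\nu}\Big)^{1/2}\gamma_{I\cup I'}.$$
The matrix in parentheses lies between $0$ and $2\nu\,\Id$. Hence $[X,X]=\Id$, $[X,V]=0$ and $|X-\hat X|_*\leq C\lambda$.

Finally, let $g^{\mathrm{new}}=O^\top(V,X)$. This vector is carried by $I\cup I'$ and has bracket $\Id$. The sum of its components is $\sqrt{2m}\,V$, so step (3) gives the required bound at the endpoint. Also $|g^{\mathrm{new}}-(g,g')|_*\leq C\lambda$. Each partial sum of $g^{\mathrm{new}}$ therefore differs from that of $(g,g')$ by at most $C\lambda\sqrt{2m}\leq C\alpha_r$ in seminorm. The partial sums of $(g,g')$ have errors at most $\rho_r+\alpha_r$, so those of $g^{\mathrm{new}}$ have errors at most $\rho_r+C\alpha_r$. This completes the induction.\qed

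\begin{thebibliography}{99}
\bibitem{AT}
{\sc Altschuler D.J., Tikhomirov K.} \ (2026) {\em The threshold for online balancing of i.i.d.\ binary vectors}, arXiv:2609.14975.
\bibitem{BS}
{\sc Bansal N., Spencer J.H.} \ (2020) {\em On-line balancing of random inputs}, Random Structures \& Algorithms, Vol.57; arXiv:1903.06898.
\bibitem{Bolthausen}
{\sc Bolthausen E.} \ (1982) {\em Exact convergence rates in some martingale central limit theorems}, Annals of Probability, Vol.10, 672--688.
\bibitem{CC}
{\sc Cohen G., Conze J.-P.} \ (2016) {\em Almost mixing of all orders and CLT for some $\mathbb{Z}^d$-actions on subgroups of $\mathbb{F}_p^{\mathbb{Z}^d}$}, arXiv:1609.06484.
\bibitem{CHL}
{\sc Collevecchio A., Hamza K., Liu Y.} \ (2019) {\em Invariance principle for biased bootstrap random walks}, Stochastic Processes and their Applications, Vol.129; arXiv:1710.07920.
\bibitem{CHS}
{\sc Collevecchio A., Hamza K., Shi M.} \ (2016) {\em Bootstrap random walks}, Stochastic Processes and their Applications, Vol.126; arXiv:1508.02840.
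\bibitem{CHSW}
{\sc Collevecchio A., Hamza K., Shi M., Williams R.J.} \ (2022) {\em Limit theorems and ergodicity for general bootstrap random walks}, Electronic Journal of Probability, Vol.27; arXiv:2010.16000.
\bibitem{EMZ}
{\sc Eldan R., Mikulincer D., Zhai A.} \ (2020) {\em The CLT in high dimensions: quantitative bounds via martingale embedding}, Annals of Probability, Vol.48; arXiv:1806.09087.
\bibitem{HT}
{\sc Hamza K., Tournier L.} \ (2026) {\em Are random random walks normal?}, arXiv:2610.01658.
\bibitem{HNTW}
{\sc Huang D., Niles-Weed J., Tropp J.A., Ward R.} \ (2022) {\em Matrix concentration for products}, Foundations of Computational Mathematics, Vol.22; arXiv:2003.05437.
\bibitem{KMT}
{\sc Koml\'os J., Major P., Tusn\'ady G.} \ (1975) {\em An approximation of partial sums of independent RV's, and the sample DF. I}, Zeitschrift f\"ur Wahrscheinlichkeitstheorie und Verwandte Gebiete, Vol.32, 111--131.
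\bibitem{MS}
{\sc Mies F., Steland A.} \ (2023) {\em Sequential Gaussian approximation for nonstationary time series in high dimensions}, Bernoulli, Vol.29; arXiv:2203.03237.
\bibitem{RX}
{\sc Ricard \'E., Xu Q.} \ (2016) {\em A noncommutative martingale convexity inequality}, Annals of Probability, Vol.44, 867--882.
\end{thebibliography}
\end{document}
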